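# A short proof and a correction of the admissibility theorem in abstract Sobolev scales

Claude

*Autonomous unpublished manuscript*

**Abstract.** Paunonen, Seifert and Vanspranghe compare three notions of admissibility with a loss of η derivatives, and relate them to the growth of resolvents and transfer functions. We give a short proof based on one identity: negative powers of the generator act on outputs as fractional integrals in time. Their main theorem is false as stated, in three respects. We prove all of its valid implications, give counterexamples to the others, and prove a corrected form of each. The transfer function theorem follows, under weaker hypotheses, by testing on modulated bump functions.

## 1. Results

### 1.1 Notation

All spaces are complex Hilbert spaces. Let $A$ generate a $C_0$-semigroup $(S_t)$ on $X$ with growth bound $\sigma_0$. Put $R(p)=(p-A)^{-1}$ and $L=\mu-A$, where $\mu>\sigma_0$. We write $\langle\omega\rangle=(1+\omega^2)^{1/2}$, and $\lesssim$ for inequality up to a constant.

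For a dense embedding $E_1\hookrightarrow E_0$ and $0<\theta<1$, the interpolation space $[E_0,E_1]_\theta$ has squared norm
$$\int_0^\infty t^{-2\theta}K(t,x)^2\,\frac{dt}t,\qquad K(t,x)^2=\inf_{x=v+w}\big(\|v\|_{E_0}^2+t^2\|w\|_{E_1}^2\big).$$
For $\theta=0,1$ it is $E_\theta$.

Let $X_s^{\rm fr}$ be $D(L^s)$ with norm $\|L^sx\|$, completed if $s<0$. For integers $n$ write $X_n=X_n^{\rm fr}$ and $X^{\rm in}_{n+\theta}=[X_n,X_{n+1}]_\theta$.

Function spaces are Hilbert-valued. We write $\mathcal D(I)$ for the test functions on an interval $I$, extended by zero. The spaces $H^s(I)$, $s\ge0$, are defined by interpolation between consecutive integer orders. On $\mathbb R$ we use the equivalent norm
$$|f|_s^2=\frac1{2\pi}\int\langle\omega\rangle^{2s}\|\hat f(\omega)\|^2d\omega .$$
For $y\in L^2(I)$ there are two natural negative norms:
$$\|y\|_{H^{-s}(I)}=\sup_{0\ne\varphi\in\mathcal D(I)}\frac{|\langle y,\varphi\rangle|}{\|\varphi\|_{H^s(I)}},\qquad \|y\|_{-s,I}=\sup_{0\ne\varphi\in\mathcal D(I)}\frac{|\langle y,\varphi\rangle|}{|\varphi|_s}.$$
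On $(0,T)$ the first dominates the second, and they are equivalent unless $s\in\{\frac12,\frac32,\dots\}$; see (F3) below.

### 1.2 Previous results

Let $C\in\mathcal L(X_1,Y)$ and $0\le\eta\le1$. For $x\in X_1$ put $(\Psi x)(t)=CS_tx$. Consider the following conditions, where the estimates are required for some $T>0$ and all $x\in X_1$.

- **(i)** $\|\Psi x\|_{L^2(0,T)}\lesssim\|x\|_{X^{\rm fr}_\eta}$.
- **(ii)** $\|\Psi x\|_{L^2(0,T)}\lesssim\|x\|_{X^{\rm in}_\eta}$.
- **(iii)** $\|\Psi x\|_{H^{-\eta}(0,T)}\lesssim\|x\|$.
- **(iii°)** $\|\Psi x\|_{-\eta,(0,T)}\lesssim\|x\|$.
- **(iv)** $\|CR(\sigma+i\omega)\|\lesssim\langle\omega\rangle^\eta$ on $\mathbb R$, for some $\sigma>\sigma_0$.

Thus (iii) implies (iii°), and they are the same condition when $\eta\neq\frac12$.

The case $\eta=0$ is classical admissibility [TW]. There the implication (iv) ⇒ (i) for right-invertible semigroups goes back to Weiss [We].

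The main theorem of Paunonen, Seifert and Vanspranghe [PSV, Theorem 3.2] asserts that (i) ⇔ (ii) ⇔ (iii) ⇒ (iv) for all $\eta$, and that all four are equivalent for left-invertible semigroups. Their Theorem 3.9 is the dual statement, and their Theorem 3.12 treats transfer functions. Theorems 1.1–1.3 of [PSV] summarise these results. Related multiplier theorems on infinite time intervals are in [GO, GLO].

I know of no other proof, and of no earlier correction. The argument of [PSV] occupies its Section 4, Appendix A and part of Appendix B. It uses contour integral estimates, difference-quotient norms, higher-order extension operators, the representation of shift-invariant operators, and a four-case analysis involving an auxiliary elliptic problem.

### 1.3 What is new

In [PSV, §2.2] it is asserted that $(X_s^{\rm in})_{s\in\mathbb R}$ is always an interpolation scale. A special case of that assertion is
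$$X_1\hookrightarrow[X^{\rm in}_\eta,X^{\rm in}_{1+\eta}]_{1-\eta}.\tag{H}$$
We shall see that (H) can fail.

**Theorem 1.** *Let $0\le\eta\le1$. Conditions (i), (ii), (iii°) do not depend on $T$, condition (iv) does not depend on $\sigma$, and*
$$\text{(iii°)}\iff\text{(i)}\implies\text{(ii)}\implies\text{(iv)}.$$
*If (H) holds, then (i), (ii), (iii°) are equivalent. If the operators $S_t$ have bounded right inverses, then (i), (ii), (iii°), (iv) are equivalent.*

Together with the examples of Section 6, this settles each implication of [PSV, Theorem 3.2].

| Assertion in [PSV] | Proved here | Counterexample to the original form |
|---|---|---|
| (iii) ⇒ (i) ⇒ (ii) ⇒ (iv) | as stated | none |
| (ii) ⇒ (i) | under (H) | every $0<\eta<1$ (Example A) |
| (iv) ⇒ (i) if left-invertible | with "right" for "left" | every $0\le\eta<1$ (Example B) |
| (i) ⇒ (iii) | as stated if $\eta\ne\frac12$; always with (iii°) | $\eta=\frac12$ (Example C) |

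In particular, for groups and $\eta\ne\frac12$ we recover the original statement exactly.

Next let $B\in\mathcal L(U,X_{-1})$ and $\Phi u=\int_0^TS_{T-t}Bu(t)\,dt$. In the first three conditions below, $u$ ranges over $H^1(0,T;U)$.

- **(i′)** $\|\Phi u\|_{X^{\rm fr}_{-\eta}}\lesssim\|u\|_{L^2(0,T)}$.
- **(ii′)** $\|\Phi u\|_{X^{\rm in}_{-\eta}}\lesssim\|u\|_{L^2(0,T)}$.
- **(iii′)** $\|\Phi u\|\lesssim\|u\|_{H^\eta(0,T)}$.
- **(iii°′)** $\|\Phi u\|\lesssim|u|_\eta$ for $u\in\mathcal D(0,T)$.
- **(iv′)** $\|R(\sigma+i\omega)B\|_{U\to X}\lesssim\langle\omega\rangle^\eta$.

**Theorem 2.** *Each primed condition for $(A,B)$ is equivalent to the corresponding unprimed condition for $(A^*,B^*)$. Hence Theorem 1 holds for the primed conditions, with (H) taken for $A^*$ and with left inverses in place of right inverses.*

Finally, suppose as in [PSV] that $X_1\hookrightarrow Z\hookrightarrow X$, $C\in\mathcal L(Z,Y)$ and $R(p)B\in\mathcal L(U,Z)$. Put $G(p)=CR(p)B$. For $u\in\mathcal D(0,T)$ let
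$$x_u(t)=\int_0^tS_{t-r}Bu(r)\,dr,\qquad y_u=Cx_u.$$
Let $s=\eta_1+\eta_2$ with $\eta_1,\eta_2\in[0,1]$, and consider:

- **(a)** $\|y_u\|_{H^{-s}(0,T)}\lesssim\|u\|_{L^2}$.
- **(a°)** $\|y_u\|_{-s,(0,T)}\lesssim\|u\|_{L^2}$.
- **(b)** $\|G(\sigma+i\omega)\|\lesssim\langle\omega\rangle^s$.

**Theorem 3.** *If (b) holds for some $\sigma>\sigma_0$, then (a°) holds for all $T$. Conversely, suppose that $B$ satisfies (iv′) with exponent $\eta_1$ and $C$ satisfies (iv) with exponent $\eta_2$. If (a°) holds for some $T$, then (b) holds for all $\sigma>\sigma_0$.*

Theorem 3.12 of [PSV] asserts (a) ⇔ (b) under the stronger, time-domain conditions on $B$ and $C$. Theorem 3 gives (a) ⇒ (b) in all cases, and (b) ⇒ (a) for $s\ne\frac12,\frac32$. Example C shows that both exceptions are necessary.

## 2. Standard facts

Besides elementary semigroup theory and Plancherel's theorem, we use the following.

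**(F1)** $E_1$ is dense in $[E_0,E_1]_\theta$. An operator with endpoint norms $M_0,M_1$ has norm at most $M_0^{1-\theta}M_1^\theta$ between the interpolation spaces. The dual of $[E_0,E_1]_\theta$ is $[E_1^*,E_0^*]_{1-\theta}$ [BL, Chapter 3]. In particular, multiplication by a fixed scalar test function is bounded on $H^s(\mathbb R)$.

**(F2)** The spaces $X_s^{\rm fr}$ do not depend on $\mu$, and for $s>0$ [Ha, Chapter 3]
$$L^{-s}x=\frac1{\Gamma(s)}\int_0^\infty r^{s-1}e^{-\mu r}S_rx\,dr .$$

**(F3)** On $\mathcal D(0,T)$ we have $\|\varphi\|_{H^s(0,T)}\lesssim|\varphi|_s$, with equivalence unless $s\in\{\frac12,\frac32,\dots\}$. For $s\le\frac12$, $\mathcal D(0,T)$ is dense in $H^s(0,T)$. For $\frac12<s\le1$, the endpoint values are continuous on $H^s(0,T)$, and the closure of $\mathcal D(0,T)$ is their common kernel [LM, Chapter 1, §§9 and 11].

The Hilbert-valued version of (F3) follows by expansion in an orthonormal basis, since $K(t,\cdot)^2$ is additive over orthogonal sums. The proofs of Theorems 1 and 3 do not use (F3).

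**Normalisation.** Fix any $\sigma>\sigma_0$ and replace $A$ by $A-\sigma$. This multiplies inputs and outputs by exponentials, which does not affect any of the conditions on $(0,T)$. In Sections 3–5 we may therefore assume that
$$\sigma=0,\qquad \|S_t\|\lesssim e^{-\delta t}\ \text{ for some }\delta>0,\qquad L=1-A.$$
The semigroup also decays exponentially on $X_\eta^{\rm fr}$, by commutation, and on $X^{\rm in}_\eta$, by interpolation. In particular, $\Psi:X_1\to L^2(\mathbb R_+)$ is bounded.

## 3. Proof of Theorem 1

For $0<s\le1$ let $k_s(r)=r^{s-1}e^{-r}\mathbf 1_{r>0}/\Gamma(s)$, so that $\hat k_s(\omega)=(1+i\omega)^{-s}$. On $L^2(\mathbb R_+)$ define
$$(J_sy)(t)=\int_0^\infty k_s(r)\,y(t+r)\,dr .$$
Put $k_0=\delta_0$ and $J_0=I$. Applying $CS_t$ to (F2) gives the identity on which the proof rests:
$$\Psi L^{-s}x=J_s\Psi x\qquad(x\in X_1).\tag{1}$$

The following lemma is a form of the classical order reduction on a half-line (see [Es]).

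**Lemma 4.** *Let $0\le s\le1$ and $y\in L^2(\mathbb R_+)$. Then*
$$\|y\|_{-s,\mathbb R_+}=\|J_sy\|_{L^2(\mathbb R_+)},\tag{2}$$
$$\|y\|_{L^2(\mathbb R_+)}\lesssim\|J_sy\|_{H^s(\mathbb R_+)}.\tag{3}$$

*Proof.* By Plancherel's theorem, convolution with $k_s$, or with $k_s(-\,\cdot)$, is unitary from $L^2(\mathbb R)$ onto $H^s(\mathbb R)$.

Let $V=k_s*L^2(\mathbb R_+)$. It contains $\mathcal D(\mathbb R_+)$, because $\varphi=k_s*k_{1-s}*(\varphi+\varphi')$. Its elements vanish on $(-\infty,0)$, so $\mathcal D(\mathbb R_+)$ is dense in $V$: translate to the right, cut off and mollify. Therefore, with $f$ ranging over the unit ball of $L^2(\mathbb R_+)$,
$$\|y\|_{-s,\mathbb R_+}=\sup_f|\langle y,k_s*f\rangle|=\sup_f|\langle J_sy,f\rangle|.$$
This is (2). It shows in particular that $J_s$ is injective.

Even reflection is bounded from $H^s(\mathbb R_+)$ to $H^s(\mathbb R)$ for $s=0,1$, and hence for $0\le s\le1$. So the even extension of $J_sy$ equals $k_s(-\,\cdot)*g$ for some $g$ with $\|g\|_{L^2(\mathbb R)}\lesssim\|J_sy\|_{H^s(\mathbb R_+)}$. On $\mathbb R_+$ this convolution is $J_s(g|_{\mathbb R_+})$. Injectivity gives $y=g|_{\mathbb R_+}$, and (3) follows. ∎

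**Step 1: independence of $T$ and $\sigma$.** Choose a scalar $\chi\in\mathcal D(-T/2,T/2)$ with $\sum_{n\in\mathbb Z}\chi(\cdot-nT/2)=1$. Any $\varphi\in\mathcal D(\mathbb R_+)$ is the sum of the functions $\varphi_n=\chi(\cdot-nT/2)\varphi$, $n\ge0$. We have $|\varphi_n|_s\lesssim|\varphi|_s$ uniformly in $n$, and $\varphi_n\in\mathcal D(t_n,t_n+T)$ with $t_n=\max(n-1,0)\,T/2$. Hence
$$\|\Psi x\|_{-s,\mathbb R_+}\lesssim\sum_{n\ge0}\|\Psi S_{t_n}x\|_{-s,(0,T)}.$$
Take $s=0$ or $s=\eta$ and use exponential decay. Each of (i), (ii), (iii°) is then equivalent to the same estimate on $\mathbb R_+$.

Condition (iv) does not depend on $\sigma$, since $CR(p)=CR(q)\big(I+(q-p)R(p)\big)$ and $R$ is bounded on each vertical line to the right of $\sigma_0$.

**Step 2: (i) ⇔ (iii°).** The space $L^{-\eta}X_1$ contains $X_2$, so it is dense in $X_1$. Thus (i) is equivalent to
$$\|\Psi L^{-\eta}x\|_{L^2(\mathbb R_+)}\lesssim\|x\|\qquad(x\in X_1).\tag{4}$$
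By (1) and (2), the left side equals $\|\Psi x\|_{-\eta,\mathbb R_+}$.

**Step 3: (i) ⇒ (ii).** By (4), $\Theta=\Psi L^{-\eta}$ extends to a bounded map $X\to L^2(\mathbb R_+)$. Since $(\Theta x)'=\Theta Ax$ for $x\in X_2$, it is also bounded $X_1\to H^1(\mathbb R_+)$. By (1), (3) and interpolation,
$$\|\Psi x\|_{L^2(\mathbb R_+)}\lesssim\|\Theta x\|_{H^\eta(\mathbb R_+)}\lesssim\|x\|_{X_\eta^{\rm in}}\qquad(x\in X_1).$$

**Step 4: (ii) ⇒ (i) under (H).** By (ii), $\Psi$ extends to a bounded map $X^{\rm in}_\eta\to L^2(\mathbb R_+)$. We have $(\Psi x)'=\Psi Ax$ on $X_2$, and $A:X^{\rm in}_{1+\eta}\to X^{\rm in}_\eta$ is bounded. So $\Psi$ is also bounded $X^{\rm in}_{1+\eta}\to H^1(\mathbb R_+)$. By interpolation and (H), it is bounded $X_1\to H^{1-\eta}(\mathbb R_+)$. Now (1) and (3), with $s=1-\eta$, give (4):
$$\|\Psi L^{-\eta}x\|_{L^2(\mathbb R_+)}\lesssim\|\Psi L^{-1}x\|_{H^{1-\eta}(\mathbb R_+)}\lesssim\|x\|.$$

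**Step 5: (ii) ⇒ (iv).** For $x\in X_1$,
$$\|CR(i\omega)x\|\le\|\Psi x\|_{L^1(\mathbb R_+)}\lesssim\sum_{n\ge0}\|\Psi S_{nT}x\|_{L^2(0,T)}\lesssim\|x\|_{X^{\rm in}_\eta}.$$
Put $q=\langle\omega\rangle$. Then $\|R(q)\|_{X\to X}\lesssim q^{-1}$ and $\|R(q)\|_{X\to X_1}\lesssim1$, so $\|R(q)\|_{X\to X^{\rm in}_\eta}\lesssim q^{\eta-1}$. The resolvent identity
$$CR(i\omega)=CR(q)+(q-i\omega)\,CR(i\omega)R(q)$$
gives $\|CR(i\omega)\|\lesssim1+q\cdot q^{\eta-1}\lesssim\langle\omega\rangle^\eta$.

**Step 6: (iv) ⇒ (iii°) if $S_1Q=I$ for some $Q\in\mathcal L(X)$.** As in [PSV], we adapt the classical argument for $\eta=0$. Fix $\varphi\in\mathcal D(0,1)$. The functional
$$\ell(x)=\langle\Psi x,\varphi\rangle=-\langle\Psi A^{-1}x,\varphi'\rangle$$
extends continuously from $X_1$ to $X$. Put $\psi(t)=\varphi(t-1)/t$, so that $|\psi|_\eta\lesssim|\varphi|_\eta$.

For $x\in X_1$, the Fourier transform of $t\,\Psi x(t)\mathbf 1_{t>0}$ is $CR(i\omega)^2x$. By (iv), Cauchy–Schwarz and Plancherel,
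$$|\ell(S_1x)|=|\langle t\Psi x,\psi\rangle|\lesssim\int\|R(i\omega)x\|\,\langle\omega\rangle^\eta\|\hat\psi(\omega)\|\,d\omega\lesssim\Big(\int_0^\infty\|S_tx\|^2dt\Big)^{1/2}|\psi|_\eta\lesssim\|x\|\,|\varphi|_\eta .$$
By continuity, $|\ell(S_1x)|\lesssim\|x\|\,|\varphi|_\eta$ for all $x\in X$. Replacing $x$ by $Qx$ gives (iii°) with $T=1$. ∎

## 4. Proof of Theorem 2

This is the usual duality argument [TW, PSV]. The space $X_{-1}$ is the dual of $D(A^*)$ with pivot $X$. By (F2) and (F1), $X^{\rm fr}_{-\eta}$ and $X^{\rm in}_{-\eta}$ are the duals of the corresponding spaces of order $\eta$ for $A^*$. For $z\in D(A^*)$,
$$\langle\Phi u,z\rangle=\int_0^T\langle u(T-t),B^*S_t^*z\rangle\,dt .$$
Taking suprema over $u$ and $z$ in either order shows that (i′), (ii′), (iii°′) are equivalent to (i), (ii), (iii°) for $(A^*,B^*)$. Taking adjoints does the same for (iv′).

Likewise, (iii) for $(A^*,B^*)$ is equivalent to the estimate (iii′) for $u\in\mathcal D(0,T)$. It remains to extend that estimate to $u\in H^1(0,T)$. Since $\Phi:L^2\to X_{-1}$ is continuous, it extends to the closure of $\mathcal D(0,T)$ in $H^\eta(0,T)$. By (F3) this suffices if $\eta\le\frac12$.

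If $\eta>\frac12$, let $v$ be the affine function with the same endpoint values as $u$. By (F3), $u-v$ lies in that closure and $\|v\|_{H^1}\lesssim\|u\|_{H^\eta}$. Integration by parts gives
$$\Phi v=A^{-1}\big(S_TBv(0)-Bv(T)+\Phi v'\big),$$
so $\|\Phi v\|\lesssim\|v\|_{H^1}$. Adding the estimates for $u-v$ and $v$ gives (iii′). ∎

## 5. Proof of Theorem 3

Two integrations by parts give
$$x_u(t)=-A^{-1}Bu(t)-A^{-2}Bu'(t)+\int_0^tS_{t-r}A^{-2}Bu''(r)\,dr .$$
So $x_u$ is continuous and exponentially decaying in $Z$, and $\hat y_u(\xi)=G(i\xi)\hat u(\xi)$. For $\varphi\in\mathcal D(0,T)$ we get
$$\langle y_u,\varphi\rangle=\frac1{2\pi}\int\langle G(i\xi)\hat u(\xi),\hat\varphi(\xi)\rangle\,d\xi.\tag{5}$$
By Cauchy–Schwarz, (b) implies (a°).

For the converse, fix a scalar $\chi\in\mathcal D(0,T)$ with $\|\chi\|_{L^2}=1$. Then $\rho=|\hat\chi|^2/2\pi$ is a rapidly decreasing probability density. For unit vectors $v\in U$ and $w\in Y$ take
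$$u(t)=e^{i\omega t}\chi(t)v,\qquad\varphi(t)=e^{i\omega t}\chi(t)w.$$
Since $\langle\omega+\xi\rangle\lesssim\langle\omega\rangle\langle\xi\rangle$, we have $|\varphi|_s\lesssim\langle\omega\rangle^s$. So (5) and (a°) give
$$\Big|\int\langle G(i\omega+i\xi)v,w\rangle\,\rho(\xi)\,d\xi\Big|\lesssim\langle\omega\rangle^s .$$
By the resolvent identity, (iv) and (iv′),
$$\|G(i\omega+i\xi)-G(i\omega)\|=|\xi|\,\|CR(i\omega+i\xi)\,R(i\omega)B\|\lesssim\langle\xi\rangle^{2}\langle\omega\rangle^s .$$
Integrating this against $\rho$ and adding the two bounds gives $|\langle G(i\omega)v,w\rangle|\lesssim\langle\omega\rangle^s$, which is (b). The number $\sigma$ in the normalisation was arbitrary. ∎

## 6. The corrections are necessary

Nothing in this section is used above. By Theorem 2, the counterexamples for observation operators also give counterexamples for control operators.

### Example A: (ii) does not imply (i), for any $0<\eta<1$

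We use multipliers on a conditional basis, a method familiar from [BC, LeM]. Let $X=L^2((-\pi,\pi),|\theta|^{1/2}d\theta)$. By Babenko's theorem [Ba], the sequence
$$(e_k)_{k\ge1}=(1,e^{i\theta},e^{-i\theta},e^{2i\theta},\dots)$$
is a Schauder basis of $X$. Write $x=\sum x_ke_k$. The partial sum projections $P_n$ are uniformly bounded, and $|x_k|\lesssim\|x\|$. However, the estimate
$$\sum|x_k|^2\lesssim\|x\|^2\tag{6}$$
fails on trigonometric polynomials, because the left side is a multiple of the squared unweighted $L^2$ norm.

Put $a_k=2^{k!}$, $\lambda_k=a_k+ia_{k+1}$ and $S_tx=\sum e^{-\lambda_kt}x_ke_k$. Given $t>0$, let $n$ be the number of indices $k$ with $a_kt\le1$. Since $a_{k+1}\ge2a_k$,
$$\sum_{k\le n}|e^{-\lambda_kt}-1|+\sum_{k>n}|e^{-\lambda_kt}|\le\sum_{k<n}2a_{k+1}t+2+\sum_{k>n}\frac1{a_kt}\le8 .$$
Hence $\|S_t-P_n\|\lesssim1$, and $(S_t)$ is a bounded semigroup. It is strongly continuous because the $e_k$ span a dense subspace. Take $L=1-A$. By (F2), $(L^{-s}x)_k=(1+\lambda_k)^{-s}x_k$. In particular, $|x_k|\lesssim\|x\|_{X_1}/a_{k+1}$.

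Define $Cx=(a_k^{1/2}a_{k+1}^\eta x_k)_k$. Since $a_{k+1}=a_k^{k+1}$, the series $\sum a_ka_{k+1}^{2\eta-2}$ converges, so $C\in\mathcal L(X_1,\ell^2)$. For every $T>0$,
$$\|\Psi x\|_{L^2(0,T)}^2=\sum_k\frac{1-e^{-2a_kT}}2\,a_{k+1}^{2\eta}|x_k|^2\asymp\sum_ka_{k+1}^{2\eta}|x_k|^2.\tag{7}$$

The two bounds on $|x_k|$ give $|x_k|\lesssim K(t,x)$ for $t\ge1/a_{k+1}$, where $K$ refers to the pair $(X,X_1)$. Square this and integrate against $t^{-2\eta}dt/t$ over the disjoint intervals $(1/a_{k+1},2/a_{k+1})$. Summing shows that (7) is $\lesssim\|x\|_{X^{\rm in}_\eta}^2$. So (ii) holds.

If (i) held, applying it to $L^{-\eta}x$ and using (7) would give (6). So (i) fails.

By Theorem 1, (iii) and (H) fail too. The proof of [PSV, Proposition 4.6] uses (H).

### Example B: left-invertibility is not enough, for any $0\le\eta<1$

Let $(S_t)$ be the right shift on $X=L^2(\mathbb R_+;\ell^2)$. It is isometric, hence left-invertible. Put $a_k=k^{1-\eta}$, $\lambda_k=a_k+ik$ and
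$$\pi_kx=\sqrt{2a_k}\int_0^\infty e^{-\lambda_kr}x_k(r)\,dr,\qquad Cx=(k\,\pi_kx)_{k\ge1}\in\ell^2 .$$
Then $\sum|\pi_kx|^2\le\|x\|^2$ and $\pi_kS_t=e^{-\lambda_kt}\pi_k$. Hence $\|Cx\|\le\|Ax\|$. Separating the cases $k\ge2|\omega|$ and $k<2|\omega|$ gives
$$\|CR(1+i\omega)\|\le\sup_k\frac k{|1+i\omega+\lambda_k|}\le\max\{2,(2|\omega|)^\eta\}.$$
So (iv) holds.

Fix a nonzero $g\ge0$ in $\mathcal D(\mathbb R_+)$. Let $x$ have $k$-th component $a_k^{1/2}g(a_kr)e^{ikr}$ and all other components zero. Then $\|x\|\lesssim1$ and $\|x\|_{X_1}\lesssim k$, so $\|x\|^2_{X^{\rm in}_\eta}\lesssim k^{2\eta}$. But $\pi_kx$ is a positive constant independent of $k$, so
$$\|\Psi x\|_{L^2(0,T)}^2\gtrsim k^2/a_k=k^{1+\eta}.$$
Thus (ii) fails, and so do (i) and (iii).

The proof of [PSV, Proposition 4.9] uses a left inverse of $S_1$ as a right inverse.

### Example C: the half-integer exponents

We first make an observation. Suppose that scalar functions $f_k\in L^2(0,T)$ satisfy $\int_0^Tf_k\varphi\to c\,\varphi(\tau)$ for all $\varphi\in C^\infty[0,T]$, where $c\ne0$ and $\tau\in\{0,T\}$. *Then $(f_k)$ is unbounded in $H^{-1/2}(0,T)$.*

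Indeed, $\mathcal D(0,T)$ is dense in $H^{1/2}(0,T)$ by (F3). Boundedness would therefore give $|\varphi(\tau)|\lesssim\|\varphi\|_{H^{1/2}(0,T)}$ on $C^\infty[0,T]$. This fails for $\varphi=1-\varphi_n$, where $\varphi_n\in\mathcal D(0,T)$ and $\varphi_n\to1$ in $H^{1/2}(0,T)$.

**(i) does not imply (iii) at $\eta=\frac12$, even for a unitary group.** On $X=L^2(\mathbb R)$ let
$$(S_tx)(\xi)=e^{it\xi}x(\xi),\qquad Cx=\Big(2^{k/2}\int_{2^k}^{2^{k+1}}x(\xi)\,d\xi\Big)_{k\ge1}.$$
Cauchy–Schwarz gives $C\in\mathcal L(X_1,\ell^2)$. Plancherel's theorem gives
$$\int_{\mathbb R}\|CS_tx\|^2dt=2\pi\sum_k2^k\|x\|^2_{L^2(2^k,2^{k+1})}\lesssim\|x\|^2_{X^{\rm fr}_{1/2}}.$$
So (i) holds.

Fix a nonzero $g\ge0$ in $\mathcal D(1,2)$ and put $h(t)=\int e^{it\xi}g(\xi)\,d\xi$. Then $h$ is a Schwartz function and
$$\int_0^\infty h=-\int_{-\infty}^0h=i\int\frac{g(\xi)}\xi\,d\xi\ne0 .$$
The vectors $x^k=2^{-k/2}g(2^{-k}\cdot)$ are bounded in $X$, and the $k$-th component of $CS_tx^k$ is $2^kh(2^kt)$. By the observation with $\tau=0$, (iii) fails for every $T$.

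The source of the error is [PSV, Proposition A.6]. With the norm used there, differentiation is not bounded from $H^{1/2}$ to $H^{-1/2}$.

**(b) does not imply (a) at $s=\frac12$.** Keep $A$ and $C$, and take $U=X$, $B=I$, $Z=X_1$ and $(\eta_1,\eta_2)=(0,\frac12)$. Then $G=CR$ satisfies (b) by Theorem 1.

Fix a scalar $\chi\in\mathcal D(0,T)$ with $\int\chi=1$. The inputs $u_k(t)=\chi(t)S_{t-T}x^k$ are test functions, bounded in $L^2$. The $k$-th component of $y_{u_k}$ is
$$f_k(t)=2^kh\big(2^k(t-T)\big)\int_0^t\chi .$$
By the observation with $\tau=T$, (a) fails.

**(b) does not imply (a) at $s=\frac32$.** We modify the last system so that its output is differentiated. On $X\oplus L^2(\mathbb R_+;X)$ take the direct sum of $S_t$ and the right shift, with generator $\tilde A$. Set
$$\tilde Bv=(Av,\delta_0v),\qquad Z=\{(x,w):w\in H^1,\ x+w(0)\in X_1\},\qquad\tilde C(x,w)=C(x+w(0)).$$
Give $Z$ the squared norm $\|w\|_{H^1}^2+\|x+w(0)\|_{X_1}^2$.

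Then $(p-\tilde A)^{-1}\tilde Bv=(pR(p)v-v,\ e^{-p\,\cdot}v)$, so the transfer function is $pCR(p)$. Conditions (i′), (i) and (b) hold with $(\eta_1,\eta_2)=(1,\frac12)$. Condition (a) would make $(f_k')$ bounded in $H^{-3/2}(0,T)$.

Every scalar $\psi\in\mathcal D(0,T)$ can be written as $\varphi'+(\int\psi)\chi$ with $\varphi\in\mathcal D(0,T)$. By interpolation, $\|\varphi\|_{H^{3/2}(0,T)}\lesssim\|\psi\|_{H^{1/2}(0,T)}$. Since $\int f_k\chi\to0$, the sequence $(f_k)$ would then be bounded in $H^{-1/2}(0,T)$. We have just seen that it is not.

## References

[Ba] K. I. Babenko, On conjugate functions, *Dokl. Akad. Nauk SSSR* 62 (1948), 157–160.

[BC] J.-B. Baillon and Ph. Clément, Examples of unbounded imaginary powers of operators, *J. Funct. Anal.* 100 (1991), 419–434.

[BL] J. Bergh and J. Löfström, *Interpolation Spaces*, Springer, 1976.

[Es] G. I. Eskin, *Boundary Value Problems for Elliptic Pseudodifferential Equations*, Amer. Math. Soc., 1981.

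[GLO] C. Guiver, H. Logemann and M. R. Opmeer, Operator-valued multiplier theorems for causal translation-invariant operators with applications to control theoretic input-output stability, *Math. Control Signals Systems* 36 (2024), 729–773.

[GO] C. Guiver and M. R. Opmeer, Representations and regularity of vector-valued right-shift invariant operators between half-line Bessel potential spaces, *Integral Equations Operator Theory* 95 (2023), article 19.

[Ha] M. Haase, *The Functional Calculus for Sectorial Operators*, Birkhäuser, 2006.

[LeM] C. Le Merdy, The Weiss conjecture for bounded analytic semigroups, *J. London Math. Soc.* 67 (2003), 715–738.

[LM] J.-L. Lions and E. Magenes, *Non-Homogeneous Boundary Value Problems and Applications I*, Springer, 1972.

[PSV] L. Paunonen, D. Seifert and N. Vanspranghe, Admissibility theory in abstract Sobolev scales and transfer function growth at high frequencies, arXiv:2412.14786. All references are to the version of December 2024.

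[TW] M. Tucsnak and G. Weiss, *Observation and Control for Operator Semigroups*, Birkhäuser, 2009.

[We] G. Weiss, Two conjectures on the admissibility of control operators, in *Estimation and Control of Distributed Parameter Systems*, Birkhäuser, 1991, 367–378.
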